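\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\DF}{DF}

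\title[K-stability and GIT for complete intersections]{On the difference between K-stability and GIT stability for Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14J45, 14L24, 14M10.
\newline\indent
\emph{Keywords}: Fano variety, complete intersection, K-stability, K-moduli, geometric invariant theory.}

\begin{document}

\begin{abstract}
The K-moduli space is a GIT quotient, in every dimension, for quadrics, for intersections of two quadrics, and for cubic hypersurfaces. We prove that no other series of complete intersections of hypersurfaces of equal degree has this property. For intersections of $c$ cubics in $\bP^{N-1}$, it fails whenever $3c<N<4c^2-c$. We also construct terminal Fano intersections of quadrics, and of cubics, which are GIT semistable and K-unstable. As an application, the corresponding K-moduli spaces contain limits which are not complete intersections of the original type.
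\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\bC$.

K-polystable Fano varieties of given dimension and volume have a projective moduli space (see \cite{LXZ22, Xu25}). Describing this space explicitly is a basic open problem already for hypersurfaces and complete intersections (see \cite{XZ26, CDG26}). The descriptions available in all dimensions come from identifying it with a GIT quotient of the space of equations, so one would like to know how far such an identification extends. We first make the question precise.

\begin{definition}\label{def: agree}
A \emph{type} is a triple of integers $(N,d,c)$ with $d\geq 2$, $c\geq 1$ and $N>cd$. Let $V$ be the space of linear forms on $\bP^{N-1}$. For $U\in\Gr(c,\Sym^dV)$, let $X_U\subset\bP^{N-1}$ be the subscheme defined by $U$. GIT (semi)stability of $U$, or of $X_U$, refers to the action of $\SL(V)$ and the Pl\"ucker polarization. We say that \emph{K-stability agrees with GIT} for the type $(N,d,c)$ if $X_U$ is a K-semistable Fano variety of codimension $c$ for every GIT semistable $U$.
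\end{definition}

For quadric hypersurfaces the agreement is elementary. Two further series are known.

\begin{theorem}[\cite{SS17, OAI26}]\label{thm: known}
K-stability agrees with GIT for all types $(N,2,2)$ and $(N,3,1)$.
\end{theorem}

Two quadrics were treated by Mabuchi and Mukai \cite{MM93} in dimension two and by Spotti and Sun \cite{SS17} in general. Cubics of dimension at most four were treated in \cite{OSS16, LX19, Liu22}. Spotti and Sun reduced the case of arbitrary dimension to the volume gap conjecture for ordinary double points, which is proved in the preprint \cite{OAI26}.

For hypersurfaces of degree at least four it is well known that the two notions differ. For instance, a double quadric is GIT semistable, and K-moduli of quartic threefolds is studied in \cite{ACKLP}. The natural remaining candidates are intersections of three or more quadrics and of two or more cubics. Our main result says that the known list is complete.

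\begin{theorem}\label{thm: main}
Fix $d\geq 2$ and $c\geq 1$. Then K-stability agrees with GIT for the types $(N,d,c)$ for all $N>cd$ if and only if $(d,c)$ is one of $(2,1)$, $(2,2)$ and $(3,1)$.
\end{theorem}

The new part is the ``only if'' direction, which does not depend on Theorem \ref{thm: known}. It follows from the next two theorems. They also show that the disagreement persists among varieties with terminal singularities.

\begin{theorem}\label{thm: quadrics}
The following hold for intersections of quadrics.
\begin{enumerate}
\item K-stability does not agree with GIT for the types $(2c+2,2,c)$ with $c\geq 3$, nor for the types $(16m,2,5m)$ with $m\geq 1$.
\item If $j\geq 3$ and $k\geq 6j^2$, then the intersection of $k-j$ general quadrics containing the Segre variety $\bP^1\times\bP^{k-1}\subset\bP^{2k-1}$ is a terminal Fano complete intersection which is GIT semistable and K-unstable.
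\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: cubics}
The following hold in degree at least three.
\begin{enumerate}
\item If $3c<N<4c^2-c$, then there is a GIT stable complete intersection of type $(N,3,c)$ which is not a K-semistable Fano variety. If moreover $N\geq 4c+4$, then it can be chosen to be a terminal Fano variety which is smooth outside a linear space of dimension $c-1$.
\item Fix $d\geq 4$ and $c\geq 1$. For every sufficiently large $N$ there is a terminal Fano complete intersection of type $(N,d,c)$ which is GIT semistable and K-unstable.
\end{enumerate}
\end{theorem}

At the upper end of the range in (1), the codimension and the dimension of the singular locus are both at most about $\sqrt N/2$, and the ratio of the Fano index to the dimension tends to one. Thus no hypothesis of the form $N\geq Cc$, with $C$ a constant, extends the theorem on cubic hypersurfaces to intersections of cubics.

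These results have the following consequence for K-moduli.

\begin{corollary}\label{cor: limits}
For every type occurring in Theorem \ref{thm: quadrics} or Theorem \ref{thm: cubics}, some K-semistable Fano variety is a $\bQ$-Gorenstein degeneration of smooth complete intersections of that type, but is not itself a complete intersection of that type.
\end{corollary}

Let us explain where the examples come from. GIT only tests filtrations generated by linear forms, so we look for varieties whose instability first appears in degree two.

For quadrics we use the order of vanishing along the Segre variety. On $\bP^{2k-1}$ this valuation has log discrepancy $k-1$, but its beta invariant is only of order $\sqrt k$. Cutting by almost $k$ quadrics through the Segre variety makes the beta invariant negative. At the same time these quadrics are invariant under $\SL_2$, which reduces their GIT semistability to a question about skew-symmetric forms.

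For cubics we take equations $q(x)y_i+g_i(x)$, $1\leq i\leq c$, with the same quadric $q$ in each of them. Following the classical construction of Mori \cite{Mor75}, we introduce $q$ as a new coordinate of degree two. Raising its weight makes one bounded positive contribution to the Donaldson--Futaki invariant. It also allows us to lower the weights of all the $y_i$ at once, which contributes about $-2c^2/N$. This accounts for the quadratic range. GIT stability is proved with the discriminant of $(q,g_1,\dots,g_c)$.

Section \ref{sec: prelim} collects the facts that we need on K-stability, GIT and discriminants. Theorem \ref{thm: quadrics} is proved in Section \ref{sec: quadrics}, and Theorem \ref{thm: cubics} in Section \ref{sec: cubics}. In Section \ref{sec: moduli} we deduce Theorem \ref{thm: main} and Corollary \ref{cor: limits}.

\section{Preliminaries}\label{sec: prelim}

A \emph{Fano variety} is a normal projective klt variety with ample anticanonical class. Our terminology for singularities follows \cite{KM98}. A complete intersection of type $(N,d,c)$ has dimension $N-c-1$, and its anticanonical sheaf is $\mO(N-cd)$.

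\subsection{K-stability}

Let $X$ be a Fano variety and $F$ a prime divisor on a normal projective birational model $\pi\colon Y\to X$. Write $A_X(F)$ for the log discrepancy of $F$, and put
$$
S_X(F)=\frac{1}{\vol(-K_X)}\int_0^\infty\vol(-\pi^*K_X-tF)\,dt,\qquad
\beta_X(F)=A_X(F)-S_X(F).
$$
If $X$ is K-semistable, then $\beta_X(F)\geq 0$ for every $F$ \cite{Fuj19, Li17}. For an ample line bundle $H$, the number $\vol(H)^{-1}\int_0^\infty\vol(\pi^*H-tF)\,dt$ is the limit, as $m\to\infty$, of $1/m$ times the average order along $F$ of a basis of $H^0(X,mH)$ compatible with the filtration by this order \cite{BJ20}.

We will also use test configurations. A finitely generated decreasing $\bZ$-filtration on $R=\bigoplus_mH^0(X,mH)$ defines a test configuration of $(X,H)$. Let $w(m)$ be the sum of its jumping numbers on $R_m$, counted with multiplicity. The Donaldson--Futaki invariant $\DF$ is defined by the expansion
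$$
\frac{w(m)}{m\dim R_m}=F_0-\frac{\DF}{2m}+O(m^{-2}).
$$
If $X$ is K-semistable and $H$ is proportional to $-K_X$, then $\DF\geq 0$ for every such filtration (see \cite{BHJ17}).

The following formula is a weighted version of a computation of Lu \cite{Lu99}.

\begin{lemma}\label{lem: DF}
Suppose that the associated graded ring of the filtration is a complete intersection
$$
\gr R=\bC[u_1,\dots,u_s]/(p_1,\dots,p_l)
$$
of dimension $n=s-l\geq 3$, where $u_i$ has degree $a_i$ and weight $w_i$, and $p_j$ has degree $d_j$ and weight $b_j$. Assume that at most one $a_i$ differs from $1$. Put
$$
r=\sum_ia_i-\sum_jd_j,\qquad
A=\sum_iw_i-\sum_jb_j,\qquad
B=\sum_i\frac{w_i}{a_i}-\sum_j\frac{b_j}{d_j}.
$$
Then $\DF=A-rB/n$.
\end{lemma}

\begin{proof}
The Hilbert series of $R$ is $P(t)=\prod_j(1-t^{d_j})/\prod_i(1-t^{a_i})$. Differentiating the bigraded Hilbert series in the weight variable gives
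$$
\sum_mw(m)t^m=P(t)\Bigl(\sum_i\frac{w_it^{a_i}}{1-t^{a_i}}-\sum_j\frac{b_jt^{d_j}}{1-t^{d_j}}\Bigr).
$$
Put $t=e^{-\tau}$ and $D=\prod d_j/\prod a_i$. Then $P=D\tau^{-n}(1+r\tau/2+O(\tau^2))$, and the expression in brackets is $B/\tau-A/2+O(\tau)$. Away from $t=1$, the poles of the two series have order at most one and two respectively. Therefore
\begin{align*}
\dim R_m&=D\Bigl(\frac{m^{n-1}}{(n-1)!}+\frac r2\cdot\frac{m^{n-2}}{(n-2)!}\Bigr)+O(m^{n-3}),\\
w(m)&=D\Bigl(B\,\frac{m^n}{n!}+\frac{rB-A}{2}\cdot\frac{m^{n-1}}{(n-1)!}\Bigr)+O(m^{n-2}).
\end{align*}
Dividing, we get $w(m)/(m\dim R_m)=B/n-(A-rB/n)/(2m)+O(m^{-2})$.
\end{proof}

\subsection{GIT stability}

A \emph{weighted basis} of $V$ is a basis together with an integer weight for each of its elements. It assigns a weight to each monomial in the symmetric, exterior and tensor powers built from $V$. For a nonzero tensor $T$, let $\wt(T)$ be the smallest weight of a monomial occurring in $T$. The sum of the terms of this weight is the \emph{initial form} of $T$. The function $\wt$ depends only on the filtration that it induces on $V$. Since any two filtrations admit a common compatible basis, we may always assume that a given subspace of $V$ is spanned by basis elements.

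Let $f_1,\dots,f_c$ be a basis of $U\subset\Sym^dV$. By the Hilbert--Mumford criterion, $U$ is semistable if and only if
\begin{equation}\label{eq: HM}
\wt(f_1\wedge\dots\wedge f_c)\leq cd\,\bar w
\end{equation}
for every weighted basis, where $\bar w$ is the average of the weights. It is stable if and only if, in addition, equality holds only when all the weights are equal.

\begin{theorem}[\cite{Kem78}]\label{thm: kempf}
Let $p$ be a point in the projectivization of a tensor representation of $\GL(V)$, and suppose that $p$ is unstable for $\SL(V)$. Then $p$ is destabilized by a filtration of $V$ which is preserved by the stabilizer of $p$ in $\GL(V)$. In particular, a point whose stabilizer acts irreducibly on $V$ is semistable.
\end{theorem}

The Picard group of a Grassmannian is generated by the Pl\"ucker class, and $\SL(V)$ has no nontrivial characters. So every nonzero $\SL(V)$-invariant effective divisor on a Grassmannian is the zero locus of an invariant section, and its complement consists of semistable points.

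\subsection{Discriminants}

\begin{theorem}[\cite{Ben12, Nie12}]\label{thm: disc}
Let $d_1,\dots,d_s\geq 2$ and $s<M$. There is an $\SL_M$-invariant polynomial $\Delta(p_1,\dots,p_s)$ in the coefficients of forms $p_i$ of degree $d_i$ in $M$ variables, which is nonzero exactly when the $p_i$ define a smooth subscheme of codimension $s$ in $\bP^{M-1}$. It is homogeneous in each $p_i$, and its degree $e_i$ in $p_i$ is the coefficient of $t^{M-s}$ in
$$
\frac{\prod_{j\neq i}d_j}{(1-(d_i-1)t)\prod_{j=1}^s(1-(d_j-1)t)}.
$$
\end{theorem}

\begin{lemma}\label{lem: disc weight}
Suppose that $\Delta(p_1,\dots,p_s)\neq 0$. Then every weighted basis satisfies
$$
\sum_ie_i\wt(p_i)\leq\Bigl(\sum_ie_id_i\Bigr)\bar w.
$$
If equality holds, then the initial forms of the $p_i$ define a smooth complete intersection. In particular, a smooth complete intersection of hypersurfaces of the same degree $d\geq 2$ is GIT semistable.
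\end{lemma}

\begin{proof}
Give each coefficient of $p_i$ the weight of the corresponding monomial. By invariance, every monomial of $\Delta$ has weight $(\sum e_id_i)\bar w$. A monomial of $\Delta$ which does not vanish at $(p_1,\dots,p_s)$ has weight at least $\sum e_i\wt(p_i)$. This proves the inequality. In the case of equality, all these monomials involve only coefficients of the initial forms, so $\Delta$ takes the same nonzero value on the initial forms.

For the last assertion, choose the equations to be a basis of their span compatible with $\wt$. Then $\wt(p_1\wedge\dots\wedge p_s)=\sum\wt(p_i)$, and all the $e_i$ are equal.
\end{proof}

\section{Intersections of quadrics}\label{sec: quadrics}

Let $k\geq 4$, and let $V=\bC^2\otimes\bC^k$ have the basis $x_1,\dots,x_k,y_1,\dots,y_k$. The Segre variety $W=\bP^1\times\bP^{k-1}\subset\bP^{2k-1}$ has codimension $k-1$, and its ideal is generated by the minors $x_ay_b-x_by_a$. We identify their span with $\bigwedge^2\bC^k$. In this section $U\subset\bigwedge^2\bC^k$ is a general subspace of dimension $c=k-j$, where $j\geq 1$ and $c\geq 3$, and $X=X_U$.

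\begin{lemma}\label{lem: segre git}
If $k\geq 6$ or $j=1$, then $U$ is GIT semistable for $\SL(V)$.
\end{lemma}

\begin{proof}
The group $\SL_2$, acting on the first factor of $V$, fixes every minor. Its invariant subspaces of $V$ have the form $\bC^2\otimes V'$ with $V'\subset\bC^k$. By Theorem \ref{thm: kempf}, it is therefore enough to show that $U$ is semistable for the action of $\SL_k$ on $\Gr(c,\bigwedge^2\bC^k)$. As semistability is open, we only need one semistable point.

If $k\geq 6$, then
$$
c\Bigl(\binom k2-c\Bigr)\geq 3\Bigl(\binom k2-3\Bigr)>k^2-1.
$$
So $\SL_k$ has no dense orbit on the Grassmannian. By Rosenlicht's theorem there is a nonconstant invariant rational function. Its divisor of zeros is invariant, and hence semistable points exist.

Two cases remain. For $(k,c)=(4,3)$, the space of self-dual two-forms is preserved by $\mathrm{SO}_4$, which acts irreducibly on $\bC^4$. For $(k,c)=(5,4)$, let $\bC^5$ be a five-dimensional irreducible representation of the symmetric group on five letters. Its exterior square is a sum of irreducible representations of dimensions four and six, and we take the first summand. In both cases Theorem \ref{thm: kempf} applies.
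\end{proof}

Let $\pi\colon Y\to\bP^{2k-1}$ be the blow-up of $W$, with exceptional divisor $E$, and let $H$ be the pull-back of the hyperplane class. The divisor $G=2H-E$ is base point free, and the minors define a morphism
$$
\psi\colon Y\longrightarrow\Gr(2,k).
$$
This is a $\bP^3$-bundle, whose fibre over a plane consists of the $2\times k$ matrices with both rows in that plane. The divisor $E$ meets each fibre in the smooth quadric of matrices of rank one.

\begin{lemma}\label{lem: segre sing}
If $j=1$, then $X$ is reducible. If $j\geq 3$, then $X$ is a terminal Fano complete intersection of index $2j$. In the latter case the strict transform $\widetilde X\subset Y$ is a smooth complete intersection of $c$ members of $|G|$, and $F=E\cap\widetilde X$ is a prime divisor with $A_X(F)=j-1$.
\end{lemma}

\begin{proof}
The subspace $U$ defines a general linear section $Z$ of $\Gr(2,k)$. It has dimension $2k-4-c\geq 1$, so it is smooth and irreducible. Put $\widetilde X=\psi^{-1}(Z)$. Then $\widetilde X$ and $F$ are smooth and irreducible, $\dim\widetilde X=k+j-1$, and $X=\pi(\widetilde X)\cup W$ as a set. For $j=1$ these are two different irreducible components of dimension $k$.

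Let $j\geq 3$. Every component of $X$ has dimension at least $k+j-1>\dim W$, so $X=\pi(\widetilde X)$ is an irreducible complete intersection. It is smooth outside $W$, which has codimension $j-1\geq 2$ in $X$. Hence $X$ is normal. Since $K_Y=-2kH+(k-2)E$, adjunction gives
$$
K_{\widetilde X}=\pi^*K_X+(k-2-c)F=\pi^*K_X+(j-2)F.
$$
Thus $X$ is terminal and $A_X(F)=j-1$. Its index is $2k-2c=2j$.
\end{proof}

Put $m_i=H^{2k-1-i}\cdot(G/2)^i$ for $0\leq i\leq 2k-1$. As $H^{k+1}\cdot E=0$, we have $m_i=1$ for $i\leq k-2$. The next lemma shows that the average of all the $m_i$ is close to one.

\begin{lemma}\label{lem: sigma}
We have $\sum_{i=0}^{2k-1}m_i=2k-\sigma_k$, where
$$
\sigma_k=\frac{4k}{4^k}\binom{2k}{k}<\sqrt{6k}.
$$
\end{lemma}

\begin{proof}
By the Cauchy formula, $\Sym^mV$ is the direct sum, over $a,b\geq 0$ with $a+2b=m$, of the pairwise non-isomorphic irreducible representations
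$$
\mathbb S_{(a+b,b)}\bC^2\otimes\mathbb S_{(a+b,b)}\bC^k
$$
of $\GL_2\times\GL_k$. This summand is generated by $x_1^a(x_1y_2-x_2y_1)^b$, which vanishes to order $b$ along $W$. The filtration by order along $W$ is invariant, so the forms of order at least $b_0$ make up the summands with $b\geq b_0$. By the Weyl dimension formula, the summand has dimension
$$
(a+1)^2\,\frac{(a+b+k-1)!\,(b+k-2)!}{(k-1)!\,(k-2)!\,(a+b+1)!\,b!}.
$$
This is a polynomial in $a$ and $b$ whose leading part is a constant times $a^2((a+b)b)^{k-2}$. As $m\to\infty$, the distribution of $u=a/m$ therefore has density proportional to $u^2(1-u^2)^{k-2}$ on $[0,1]$. Its mean is
$$
\bar u=\frac{\int_0^1u^3(1-u^2)^{k-2}\,du}{\int_0^1u^2(1-u^2)^{k-2}\,du}
=\frac{\Gamma(k+\frac12)}{\Gamma(\frac32)\,k!}=\frac{2}{4^k}\binom{2k}{k}.
$$
Since $b/m=(1-u)/2\leq 1/2$, we obtain $\int_0^{1/2}\vol(H-tE)\,dt=(1-\bar u)/2$.

On the other hand, $H-\frac s2E=(1-s)H+s\frac G2$ is nef for $0\leq s\leq 1$. Using
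\begin{equation}\label{eq: beta integral}
\int_0^1\binom{l-1}{i}s^i(1-s)^{l-1-i}\,ds=\frac1l\qquad(0\leq i\leq l-1)
\end{equation}
with $l=2k$, we see that the same integral equals $\frac1{4k}\sum m_i$. Thus $\sum m_i=2k-2k\bar u$, as claimed. Finally, $4^{-k}\binom{2k}{k}\leq(3k+1)^{-1/2}$ gives $\sigma_k^2<16k/3<6k$.
\end{proof}

\begin{proposition}\label{prop: segre unstable}
If $j\geq 3$ and $k\geq 6j^2$, then $\beta_X(F)<0$.
\end{proposition}

\begin{proof}
Put $n=k+j=2k-c$, so that $\dim X=n-1$. The degree of $X$ is $2^c$, and $-\pi^*K_X=2jH$. By nefness, \eqref{eq: beta integral} and Lemma \ref{lem: sigma},
$$
S_X(F)\geq 2j\int_0^{1/2}(H-tE)^{n-1}\cdot(G/2)^c\,dt
=\frac jn\sum_{i=c}^{2k-1}m_i
=\frac jn(n-\sigma_k).
$$
Lemma \ref{lem: segre sing} now gives $\beta_X(F)\leq j\sigma_k/n-1$. This is negative, since $j\sigma_k<j\sqrt{6k}\leq k<n$.
\end{proof}

The second series in Theorem \ref{thm: quadrics}(1) uses the spinor tenfold, which is one of the borderline cases of Hartshorne's conjecture for varieties defined by quadrics \cite{IR13}.

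\begin{lemma}\label{lem: spinor}
For every $m\geq 1$ there is a GIT semistable space of $5m$ quadrics in $16m$ variables which does not define an integral scheme of codimension $5m$.
\end{lemma}

\begin{proof}
Let $V_0$ be a half-spin representation of $\Spin_{10}$. The spinor tenfold in $\bP^{15}$ has codimension $5$ and degree $12$. The quadrics containing it form the standard representation $\bC^{10}\subset\Sym^2V_0$. Choose an orthogonal decomposition $\bC^{10}=U_0\oplus U_0'$ into subspaces of dimension five. The group $\Spin_5\times\Spin_5$ preserves $U_0$ and acts irreducibly on $V_0\cong\bC^4\otimes\bC^4$.

Consider $U_0^{\oplus m}\subset\Sym^2(V_0^{\oplus m})$. It is preserved by $m$ copies of this group and by the permutations of the summands. These act irreducibly on $V_0^{\oplus m}$, so $U_0^{\oplus m}$ is semistable by Theorem \ref{thm: kempf}. Its zero locus contains the join of $m$ spinor tenfolds, which has codimension $5m$ and degree $12^m$. An integral complete intersection of $5m$ quadrics has degree $32^m$, so it cannot contain this join.
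\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quadrics}]
For (1), apply Lemmas \ref{lem: segre git} and \ref{lem: segre sing} with $k=c+1$ and $j=1$, and apply Lemma \ref{lem: spinor}. For (2), combine Lemmas \ref{lem: segre git} and \ref{lem: segre sing} with Proposition \ref{prop: segre unstable}.
\end{proof}

\section{Intersections of cubics and of hypersurfaces of higher degree}\label{sec: cubics}

Fix a type $(N,d,c)$ with $d\geq 3$. Write $N=M+k$, and take coordinates $x=(x_1,\dots,x_M)$ and $y=(y_1,\dots,y_k)$. Throughout this section we assume that
\begin{equation}\label{eq: range}
M\geq\max\{2c,\,c+3\},\qquad 2(d-2)\leq k<\frac{d-2}{d}N.
\end{equation}
We choose the following forms:
\begin{enumerate}
\item a nondegenerate quadratic form $q(x)$ and forms $g_1(x),\dots,g_c(x)$ of degree $d$, which together define a smooth complete intersection in $\bP^{M-1}$;
\item linearly independent forms $h_1(y),\dots,h_c(y)$ of degree $d-2$ whose span is semistable for $\SL_k$.
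\end{enumerate}
For $d=3$ we take $k=c$ and $h_i=y_i$. Let $U$ be the span of
$$
f_i=q(x)h_i(y)+g_i(x),\qquad 1\leq i\leq c,
$$
and let $X=X_U$. Restricting to $y=0$ shows that $X$ is a complete intersection of type $(N,d,c)$.

\begin{lemma}\label{lem: terminal}
If $M\geq cd+4$, then $X$ is a terminal Fano variety. If the $g_i$ are general, then $X$ is smooth outside the linear space $\{x=0\}\cong\bP^{k-1}$.
\end{lemma}

\begin{proof}
The morphism $\varphi=(q,g_1,\dots,g_c)\colon\bA^M\to\bA^{c+1}$ is flat. Its fibre over the origin is the cone over a smooth Fano complete intersection of index $M-2-cd\geq 2$. Blowing up the vertex resolves this cone with discrepancy $M-3-cd>0$, so the cone is terminal.

In a flat family over a smooth base, the total space and the nearby fibres are terminal in a neighborhood of a terminal fibre \cite[Chapter VI, \S5]{Nak04}. The scaling action moves every point of $\bA^M$ arbitrarily close to the origin. Hence every fibre of $\varphi$ is terminal.

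The affine cone over $X$ is isomorphic to
$$
\{(x,y,z)\ |\ q(x)=z,\ g_i(x)=-zh_i(y)\text{ for all }i\}.
$$
This is the base change of $\varphi$ along a morphism $\bA^{k+1}\to\bA^{c+1}$, so it is terminal. It is connected and normal, hence integral, and $X$ is a terminal Fano variety. The last assertion follows from Bertini's theorem, as the forms of degree $d$ in $x$ have no common zero outside $\{x=0\}$.
\end{proof}

\begin{proposition}\label{prop: cubic unstable}
Put $n=N-c$ and $e=c(d-1)$. If
\begin{equation}\label{eq: unstable}
(d-2)(n+e)<2ke,
\end{equation}
then $X$ is not a K-semistable Fano variety.
\end{proposition}

\begin{proof}
We may assume that $X$ is a Fano variety. Its section ring is
$$
R=\bC[x,y,z]/(q-z,\ zh_1+g_1,\dots,zh_c+g_c),
$$
where $z$ has degree two. Filter $R$ by giving weight $1$ to each $x_a$, weight $0$ to each $y_b$, and weight $d$ to $z$. Since $d>2$, the initial form of $q-z$ is $q$. The other equations are homogeneous of weight $d$. Thus $\gr R$ is a quotient of
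$$
R_0=\bC[x,y,z]/(q,\ zh_1+g_1,\dots,zh_c+g_c).
$$
Restricting to $y=z=0$ shows that $R_0$ is a complete intersection. It has the same Hilbert series as $R$, so $\gr R=R_0$.

In the notation of Lemma \ref{lem: DF}, we have $r=N-cd=n-e$ and
\begin{align*}
A&=M+d-2-cd=r+(d-2)-k,\\
B&=M+\frac d2-1-c=n+\frac{d-2}{2}-k.
\end{align*}
Therefore
$$
\DF=(d-2)\Bigl(1-\frac{r}{2n}\Bigr)-k\Bigl(1-\frac rn\Bigr)
=\frac{(d-2)(n+e)-2ke}{2n}<0.\qedhere
$$
\end{proof}

We turn to GIT stability. Let $e_q$ be the degree of the discriminant $\Delta(q,g_1,\dots,g_c)$ in $q$, and let $e_g$ be its degree in each $g_i$. Put $\lambda=e_q/e_g$.

\begin{lemma}\label{lem: lambda}
We have $\lambda\leq cd/(M-c-1)$.
\end{lemma}

\begin{proof}
Put $m=M-c-1$ and
$$
P(t)=\frac{1}{(1-t)(1-(d-1)t)^c}=\sum_{i\geq 0}p_it^i.
$$
Let $a$ and $b$ be the coefficients of $t^m$ in $P/(1-t)$ and $P/(1-(d-1)t)$ respectively. Theorem \ref{thm: disc} gives $e_q=d^ca$ and $e_g=2d^{c-1}b$.

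The series $(1-(d-1)t)P$ has nonnegative coefficients, so $p_{i+1}\geq(d-1)p_i$. It follows that $a=p_0+\dots+p_m\leq p_{m+1}/(d-2)$. Taking the coefficient of $t^m$ in $P'$, we get
$$
a+c(d-1)b=(m+1)p_{m+1}\geq(m+1)(d-2)a.
$$
Hence $c(d-1)b\geq m(d-2)a$, and
$$
\lambda=\frac{da}{2b}\leq\frac{cd(d-1)}{2m(d-2)}\leq\frac{cd}{m}.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop: cubic git}
The subspace $U$ is GIT semistable. For $d=3$ it is GIT stable.
\end{proposition}

\begin{proof}
Fix a weighted basis of $V$ and put $\mu=\wt(f_1\wedge\dots\wedge f_c)$. We may assume that the basis is $x_1',\dots,x_M',y_1',\dots,y_k'$, where the $x_a'$ span the same space as the $x_a$. Let $\alpha$ be the average weight of the $x_a'$, and $\gamma$ the average weight of the $y_b'$. Write $y=Ty'+Lx$, where $T$ and $L$ are matrices and $T$ is invertible.

\medskip
\emph{Step 1.} We prove two upper bounds for $\mu$. Decompose each $f_i$ according to its degree in $y'$. The components of degree $d-2$ and of degree zero are
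$$
q(x)h_i(Ty')\qquad\text{and}\qquad g_i'(x):=g_i(x)+q(x)h_i(Lx).
$$
Each of these two collections of $c$ forms is linearly independent. The wedge product of either collection is a sum of some of the terms of $f_1\wedge\dots\wedge f_c$, so its weight is at least $\mu$.

Put $u=2\alpha-\wt(q)$. Since $q$ is nondegenerate, $u\geq 0$. The semistability of the span of the $h_i$ gives
\begin{equation}\label{eq: first}
\mu\leq c\wt(q)+c(d-2)\gamma=cd\alpha+c(d-2)(\gamma-\alpha)-cu.
\end{equation}
Next, $q$ and the $g_i'$ generate the same ideal as $q$ and the $g_i$, so they define a smooth complete intersection. Apply Lemma \ref{lem: disc weight} to $q$ and to a basis of the span of the $g_i'$ compatible with $\wt$. We get
$$
\lambda\wt(q)+\wt(g_1'\wedge\dots\wedge g_c')\leq(2\lambda+cd)\alpha,
$$
and therefore
\begin{equation}\label{eq: second}
\mu\leq cd\alpha+\lambda u.
\end{equation}

\medskip
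\emph{Step 2.} We deduce semistability. By \eqref{eq: range}, the number $\theta=kd/((d-2)N)$ lies strictly between $0$ and $1$. Adding $\theta$ times \eqref{eq: first} to $1-\theta$ times \eqref{eq: second} gives
$$
\mu\leq cd\,\frac{M\alpha+k\gamma}{N}-\bigl(\theta c-(1-\theta)\lambda\bigr)u.
$$
To obtain \eqref{eq: HM}, it remains to check that $\theta c\geq(1-\theta)\lambda$. By Lemma \ref{lem: lambda}, this follows from $\theta(M-c-1)\geq(1-\theta)d$, which is equivalent to
$$
k(M-c+1)\geq(d-2)M.
$$
The last inequality holds because $k\geq 2(d-2)$ and $M\geq 2c$.

\medskip
\emph{Step 3.} Let $d=3$, and suppose that equality holds in \eqref{eq: HM}. Then equality holds in both \eqref{eq: first} and \eqref{eq: second}. By Lemma \ref{lem: disc weight}, the initial forms used for \eqref{eq: second} define a smooth complete intersection of multidegree $(2,3,\dots,3)$ and of positive dimension in $\bP^{M-1}$. It is invariant under the one-parameter subgroup given by the weights of the $x_a'$. Such a variety has only finitely many projective automorphisms \cite{Ben13}. So all the $x_a'$ have weight $\alpha$. It follows that $u=0$, $\mu=3c\alpha$ and $\gamma=\alpha$.

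After applying $T^{-1}$ to the equations, we obtain a basis $qy_i'+g_i''(x)$ of $U$ in which the $g_i''$ are linearly independent. Choose the summand $qy_i'$ when $\wt(y_i')<\alpha$, and the summand $g_i''$ otherwise. The wedge product of the chosen summands is a nonzero sum of terms of the Pl\"ucker vector of $U$. Hence
$$
3c\alpha=\mu\leq\sum_{i=1}^c\min\{2\alpha+\wt(y_i'),\,3\alpha\}.
$$
Thus $\wt(y_i')\geq\alpha$ for all $i$. Since their average is $\alpha$, all the weights are equal, and $U$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cubics}]
For (1), the assumption forces $c\geq 2$. Take $k=c$ and $M=N-c\geq 2c+1$, and choose the $g_i$ general. Then \eqref{eq: range} holds, and \eqref{eq: unstable} reads $N+c<4c^2$. The condition $M\geq 3c+4$ reads $N\geq 4c+4$. The result follows from Lemma \ref{lem: terminal} and Propositions \ref{prop: cubic unstable} and \ref{prop: cubic git}.

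For (2), take $k=\lfloor(N-1)/2\rfloor$. Since $(d-2)/d\geq 1/2$, the conditions \eqref{eq: range}, $k>c$ and $M\geq cd+4$ hold for large $N$. Choose the $h_i$ to define a smooth complete intersection, so that their span is semistable by Lemma \ref{lem: disc weight}. The two sides of \eqref{eq: unstable} are $(d-2)N+O(1)$ and $c(d-1)N+O(1)$, so this inequality also holds for large $N$. We conclude as before.
\end{proof}

\section{Application to K-moduli}\label{sec: moduli}

\begin{proof}[Proof of Theorem \ref{thm: main}]
A GIT semistable quadric is smooth, and hence K-semistable. Together with Theorem \ref{thm: known}, this gives the ``if'' direction.

Conversely, if $d=2$ and $c\geq 3$, use Theorem \ref{thm: quadrics}(1) with $N=2c+2$. If $d=3$ and $c\geq 2$, use Theorem \ref{thm: cubics}(1) with $N=4c+4$. If $d\geq 4$, use Theorem \ref{thm: cubics}(2).
\end{proof}

Recall that K-semistability is an open condition in $\bQ$-Gorenstein families, and that the stack of K-semistable Fano varieties of given dimension and volume has a projective good moduli space (see \cite{LXZ22, Xu25}). We also use the theorem of Campo, DeVleming and Duarte Guerreiro \cite{CDG26} that a general Fano complete intersection is K-polystable.

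\begin{proposition}\label{prop: limits}
Fix a type $(N,d,c)$ with $N-c-1\geq 3$. Suppose that every K-semistable Fano variety which is a $\bQ$-Gorenstein degeneration of smooth complete intersections of this type is again a complete intersection of this type. Then K-stability agrees with GIT for $(N,d,c)$.
\end{proposition}

\begin{proof}
Write $\Gr=\Gr(c,\Sym^dV)$, and let $\Gr^K\subset\Gr$ be the open set of K-semistable Fano complete intersections. It is nonempty by \cite{CDG26}. In dimension at least three, small deformations of a complete intersection are complete intersections of the same type, and isomorphisms between them are projective. So $[\Gr^K/\PGL_N]$ is an open substack of the K-moduli stack. By assumption it is also closed. It therefore has a projective good moduli space $Q$, and $\Gr^K\to Q$ is a good quotient. In particular this morphism is affine.

Cover $Q$ by affine open sets $Q_i$. The preimage of $Q_i$ is an invariant affine open subset of $\Gr$. Its complement is an invariant divisor, so the preimage is the nonvanishing locus $\Gr_{s_i}$ of an invariant section $s_i$. Thus $\Gr^K=\bigcup_i\Gr_{s_i}$ is the preimage in $\Gr^{ss}$ of an open subset of $\Gr^{ss}/\!/\SL_N$, and this open subset is isomorphic to $Q$. Since $Q$ is proper and the GIT quotient is irreducible, the open subset is the whole quotient. Hence $\Gr^K=\Gr^{ss}$.
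\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: limits}]
All the types in question have dimension at least three. Apply Proposition \ref{prop: limits}.
\end{proof}

\begin{remark}
All our examples are singular. We neither prove nor disprove the conjecture, recorded in \cite{CDG26}, that every smooth Fano complete intersection other than a linear space or a quadric is K-stable.
\end{remark}

\begin{remark}
Two questions are left open. First, for given $(d,c)$ we have not determined the exact set of $N$ for which K-stability agrees with GIT. In particular, we do not know whether the bound $4c^2-c$ for cubics is optimal. Second, Corollary \ref{cor: limits} does not identify the new limits. For cubics, the proof of Proposition \ref{prop: cubic unstable} suggests looking among complete intersections of multidegree $(2,3,\dots,3)$ in $\bP(1^N,2)$.
\end{remark}

\end{document}
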